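\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\FL}{\mathcal{F}\!\ell}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\hO}{\widehat{\mathscr{O}}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\OD}{\mathscr{O}\!\mathscr{D}}
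\newcommand{\om}{\underline{\omega}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\et}{\text{\'et}}
\newcommand{\ket}{\text{k\'et}}
\newcommand{\proket}{\text{prok\'et}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\es}{\mathrm{es}}
\newcommand{\ES}{\mathrm{ES}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}

\title[Eichler--Shimura morphisms via Higgs complexes]{Overconvergent Eichler--Shimura morphisms for $\mathrm{GSp}_4$ via Higgs complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Diao--Rosso--Wu which interpolate the Eichler--Shimura decomposition of Siegel threefolds. Near each Bruhat stratum, a Poincar\'e lemma replaces the sheaf of distributions by a four-term complex of automorphic Banach sheaves. The Eichler--Shimura morphism is the projection of this complex onto its highest weight, and Kostant's theorem shows that it is an isomorphism in small slope. No multiplicity-one or cuspidality hypothesis is needed. The argument also repairs a step in the original construction.
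\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Eichler and Shimura described the cohomology of a modular curve by modular forms, and Faltings \cite{Fal87} found the $p$-adic counterpart of their result. To state its analogue for a Siegel threefold $X$, let $w_0,\dots,w_3$ be the Kostant representatives for the Siegel parabolic of $\GSp_4$, with $w_i$ of length $i$. For a weight $k=(k_1,k_2)$ put
\[
\begin{array}{c|cccc}
 i&0&1&2&3\\ \hline
 k_{w_i}&(0,0)&(2,0)&(3,1)&(3,3)\\
 \psi_i(k)&k_1+k_2&k_1-1&k_2-2&-3.
\end{array}
\]

\begin{Theorem}[{Faltings--Chai, \cite[VI, Theorem 6.2]{FC}}]\label{thm:FC}
Let $k_1\geq k_2\geq0$ be integers and let $V_k^\vee$ be the irreducible representation of highest weight $k$. There is a Hecke- and Galois-equivariant decomposition
\[
H^3_{\et}(X_{\Cp},V_k^\vee)\otimes\Cp\cong\bigoplus_{i=0}^3H^{3-i}\big(X^{\mathrm{tor}}_{\Q_p},\om^{w_3^{-1}w_ik+k_{w_i}}\big)\otimes\Cp(\psi_i(k)).
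\]
\end{Theorem}

Several authors have studied how such decompositions vary with the weight.
\begin{itemize}
\item Andreatta--Iovita--Stevens \cite{AIS} interpolated the projection onto $H^0$ for modular curves. Chojecki--Hansen--Johansson \cite{CHJ} gave a perfectoid construction for Shimura curves, which was extended to Siegel varieties in \cite{DRW21} and to certain unitary Shimura varieties in \cite{Zhao}.
\item Rodr\'iguez Camargo \cite{RC1} interpolated both summands for modular curves.
\item Diao--Rosso--Wu \cite{DRW} treated all four summands of Theorem \ref{thm:FC}, with targets taken from the higher Coleman theory of Boxer--Pilloni \cite{BP}.
\item For completed cohomology, Pan \cite{Pan} and Rodr\'iguez Camargo \cite{RC2,RC3} developed geometric Sen theory. Boxer--Calegari--Gee--Pilloni \cite[\S\S2--4]{BCGP} combined it with twisted $D$-modules and the Lie algebra homology of completed Verma modules to obtain a $p$-adic Eichler--Shimura theory for Shimura varieties of Hodge type.
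\end{itemize}
Our purpose is to prove the two main theorems of \cite{DRW} by a short route.

\subsection{Main results}
We use the setting of \cite{DRW}; the definitions are recalled in \S\S\ref{sec:flag}--\ref{sec:aut}. Let $\cX$ be the toroidally compactified Siegel threefold over $\Cp$, of neat tame level and of strict Iwahori level $p^n$. Let $\cU=\mathrm{Spa}(R,R^\circ)$ be an affinoid weight with character $\kappa=(\kappa_1,\kappa_2)$, and let $\OD^r_\kappa$ be the pro-Kummer \'etale sheaf attached to the $r$-analytic distributions of weight $\kappa$. The groups to be compared are
\[
H^q_{\leq i}=H^q_{\overline{\cX_{\leq w_i}},\,\proket}(\cX,\OD^r_\kappa),\qquad
E^q_i=H^q_{\mathcal{Z}_{n,w_i}}\big(\cX_{w_i,(r,r)},\om_{n,r}^{w_3^{-1}w_i\kappa+k_{w_i}}\big).
\]
For $i=3$ there is no support condition on either side. We put $H^q_{\leq-1}=0$ and $\psi_i=\psi_i(\kappa)$.

\begin{Theorem}[{cf.\ \cite[Theorem 1.2.2]{DRW}}]\label{thm:A}
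These groups admit slope decompositions locally on $\cU$, and there is a Hecke- and Galois-equivariant diagram, natural in $\cU$,
\[
\begin{tikzcd}[column sep=small]
(H^3_{\leq0})^{\fs}\arrow[r]\arrow[d,"\ES_0"]&(H^3_{\leq1})^{\fs}\arrow[r]\arrow[d,"\ES_1"]&(H^3_{\leq2})^{\fs}\arrow[r]\arrow[d,"\ES_2"]&H^3_{\proket}(\cX,\OD^r_\kappa)^{\fs}\arrow[d,"\ES_3"]\\
(E^3_0)^{\fs}(\kappa_1+\kappa_2)&(E^2_1)^{\fs}(\kappa_1-1)&(E^1_2)^{\fs}(\kappa_2-2)&(E^0_3)^{\fs}(-3).
\end{tikzcd}
\]
\end{Theorem}

For a dominant integral weight $k$, put $h_k=\min(k_1-k_2+1,\,k_2+1)$.

\begin{Theorem}\label{thm:B}
Let $k$ be dominant integral and let $0\leq h<h_k$ be rational. The following hold for every sufficiently small closed polydisc $\cU$ around $k$ in weight space.
\begin{enumerate}
\item[(i)] For $i=0,1,2,3$, the sequence
\[
0\to(H^3_{\leq i-1})^{\leq h}\to(H^3_{\leq i})^{\leq h}\xrightarrow{\ \ES_i\ }(E_i^{3-i})^{\leq h}(\psi_i)\to0
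\]
is exact.
\item[(ii)] It has a unique Galois-equivariant $R\hot\Cp$-linear splitting, and this splitting is Hecke-equivariant. Thus $H^3_{\proket}(\cX,\OD^r_\kappa)^{\leq h}\cong\bigoplus_i(E_i^{3-i})^{\leq h}(\psi_i)$.
\item[(iii)] This decomposition specialises to that of Theorem \ref{thm:FC}, in the following sense. At each dominant integral $k'\in\cU$, specialisation maps the $i$-th summand into the $i$-th summand. If $h<h_{k'}$, for instance if $k'=k$, then (i) and (ii) also hold over the point $k'$, compatibly with specialisation, and the summands obtained there are the slope-$\leq h$ parts of those in Theorem \ref{thm:FC}.
\end{enumerate}
\end{Theorem}

Let $\wt\colon\mathcal{E}\to\mathcal{W}$ be the middle-degree eigenvariety. A \emph{nice-enough} representation \cite[Definition 5.1.5]{DRW} is a $p$-stabilised cuspidal representation of weight $k$ subject to a multiplicity-one condition and to several slope conditions. We use only one of these: its $U_p$-slope is less than $h_k$ \cite[Definition 3.5.15(iii)]{DRW}.

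\begin{Theorem}[{cf.\ \cite[Theorem 1.2.3]{DRW}}]\label{thm:C}
Let $x\in\mathcal{E}$ have dominant integral weight $k$ and $U_p$-slope $h<h_k$; for example, let $x$ come from a nice-enough representation. There is a slope-$h$-adapted affinoid neighbourhood $\cU$ of $k$ such that the connected component $\cV$ of $x$ in $\wt^{-1}(\cU)$ is affinoid and has the following properties. Let $e_\cV$ be its idempotent, and let $\Fil^{3-i}$ be the image of $e_\cV(H^3_{\leq i})^{\leq h}$ in $e_\cV H^3_{\proket}(\cX,\OD^r_\kappa)^{\leq h}$. Then $\Fil^\bullet$ is Hecke- and Galois-stable, and there are canonical Hecke- and Galois-equivariant isomorphisms of $R\hot\Cp$-modules
\[
\Gr^{3-i}\cong e_\cV(E_i^{3-i})^{\leq h}(\psi_i),\qquad e_\cV H^3_{\proket}(\cX,\OD^r_\kappa)^{\leq h}\cong\bigoplus_{i=0}^3e_\cV(E_i^{3-i})^{\leq h}(\psi_i).
\]
The latter specialises to the decompositions of Theorem \ref{thm:FC}.
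\end{Theorem}

The proof rests on one comparison. Let $\fu$ be the nilradical of the parabolic subalgebra at the point $w_i$ of the flag variety, and let $D$ be the module of distributions. Near $w_i$, the derived direct image $R\nu_*\OD^r_\kappa$ on the Kummer \'etale site is the complex of automorphic sheaves attached to $D\otimes\wedge^\bullet\fu^*$ (Proposition \ref{prop:higgs}). This has three consequences. Slope decompositions come from the usual compactness argument for Banach sheaves. The map $\ES_i$ is the projection onto the highest weight of $D\otimes\wedge^\bullet\fu^*$. Finally, the integrality of $U_p$ on the \'etale side bounds the slopes of all the other weights. We therefore need no compactness theory on the pro-Kummer \'etale site, no classicality or vanishing theorem from \cite{BP}, and no dimension count.

\begin{Remark}
One clause of \cite[Theorem 1.2.2]{DRW} has to be changed. There, $\ES_i$ is said to be induced by an explicit morphism of pro-Kummer \'etale sheaves from $\OD^r_\kappa$ to a twist of $\widehat{\om}_{n,r}^{\,w_3^{-1}w_i\kappa}$. For $i\neq3$ the formula given there does not descend from infinite level (Remark \ref{rem:gap}). We apply the same formula to the terms of the above complex, where it does descend. The groups and twists in the diagram are unchanged.
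\end{Remark}

\begin{Remark}
Most of the ingredients have precedents. Proposition \ref{prop:higgs} is an instance of the $p$-adic Simpson correspondence \cite{Fal05,AGT}, and we prove it with a divided power period ring like that of Min--Wang \cite{MW}. That the Higgs field is the action of $\fu$ is the insight of \cite{Pan,RC2}. The closest earlier work is \cite{BCGP}, where the $\fu$-cohomology of Verma modules along Bruhat cells is related to higher Coleman theory. Here that cohomology is never computed, since a slope estimate suffices. The highest weight integral is from \cite{DRW21,DRW}, the handling of supports and compactness is from \cite{BP}, and the splitting by Hodge--Tate weights follows \cite{AIS}. All these steps are proved below. We quote only the foundational facts of \S\ref{sub:facts}, Kostant's theorem, the Riesz theory of compact operators, and Tate's results on the Galois cohomology of $\Cp$.
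\end{Remark}

\subsection{Outline of the paper}
Section \ref{sec:flag} contains the representation theory and the geometry of the flag variety. In \S\ref{sec:aut} we attach sheaves to representations and discuss their Hecke operators. The comparison and the slope bound are proved in \S\ref{sec:oc}, and the main theorems in \S\ref{sec:es}.

\section*{Conventions and notations}
\begin{itemize}
\item As in \cite{DRW}, the prime $p$ is odd, $v_p(p)=1$, and `Galois' refers to $\Gal_{\Q_p}$. Characters are written additively. A twist $(\psi)$ is the twist by $\psi\circ\chi_{\mathrm{cyc}}$.
\item We write $Y'\Subset Y$ if the closure of $Y'$ lies in $Y$. A Banach module is \emph{projective} if it is a direct summand of an orthonormalisable one.
\item A monic polynomial over $R\hot\Cp$ has \emph{slope $\leq h$} if its roots at every point have valuation $\leq h$. A \emph{slope-$\leq h$ decomposition} \cite{AS} of a module with an operator $U_p$ is a stable decomposition $H^{\leq h}\oplus H^{>h}$ such that $H^{\leq h}$ is finite and killed by a polynomial in $U_p$ of slope $\leq h$, while all such polynomials are bijective on $H^{>h}$. There are no non-zero maps or extensions between modules of these two kinds. Hence such decompositions pass to kernels, cokernels and extensions, and $H\mapsto H^{\leq h}$ is exact. The finite-slope part is obtained by gluing the $H^{\leq h}$ as $\cU$ and $h$ vary.
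\end{itemize}

\section{The flag variety}\label{sec:flag}
After fixing notation, we locate the supports on the flag variety (\S\ref{sub:loci}). We then construct the Eichler--Shimura morphism at the level of representations (\S\ref{sub:es}).

\subsection{Preliminaries on $\GSp_4$}\label{sub:group}
Let $G=\GSp_4$, defined by an antidiagonal form. Let $B=TN$ and $\bar B=T\bar N$ be the upper and lower triangular Borel subgroups, and let $P\supset B$ be the Siegel parabolic. The characters $x_1,x_2,x_0$ of $T$ are the first two diagonal entries and the similitude. Let $\cG_m$ be the rigid group of elements congruent to $1$ modulo $p^m$. The strict Iwahori subgroup is $K_n=T(\Z_p)\cG_n(\Q_p)$.

Let $T^-$ be the monoid generated by $\mathrm{diag}(1,1,p,p)$ and $\mathrm{diag}(1,p,p,p^2)$, and let $u=\mathrm{diag}(1,p,p^2,p^3)$ be their product. For $\lambda$ in the root lattice we have $v_p(\lambda(u))=-\hgt(\lambda)$, where $\hgt$ is the height. The Iwahori factorisation gives $K_ntK_nt'K_n=K_ntt'K_n$ for $t,t'\in T^-$.

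Fix $i$ and write $w=w_i$. Let $M\supset T$ be the Levi subgroup of $P_w=w^{-1}Pw$, and let $\fu$ be the Lie algebra of its unipotent radical. It is abelian of dimension $3$. Exactly $i$ weights of $\fu^*$ are positive roots. Their sum is $\delta=\rho-w^{-1}\rho$, and we put $d=\hgt(\delta)$. With $\mu_w(a)=w^{-1}\mathrm{diag}(a,a,1,1)w$, a central cocharacter of $M$, we have
\[
\begin{array}{c|cccc}
 i&0&1&2&3\\ \hline
 \mu_w(a)&(a,a,1,1)&(a,1,a,1)&(1,a,1,a)&(1,1,a,a)\\
 \delta&0&2x_2-x_0&3x_1-x_2-x_0&3x_1+3x_2-3x_0.
\end{array}
\]
Regard $\kappa$ as the character $\kappa_1\circ x_1+\kappa_2\circ x_2$ of $T(\Z_p)$. The table gives
\begin{equation}\label{eq:weights}
(\kappa+\delta)\circ\mu_w=\psi_i,\qquad w_3^{-1}w\delta\equiv k_w\pmod{\Z x_0}.
\end{equation}

\subsection{Loci on the flag variety}\label{sub:loci}
The adic flag variety $\FL=P\backslash G$ is a quadric $y_*^2=\pm y_0y_3\pm y_1y_2$. Here
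\begin{equation}\label{eq:plucker}
(y_0,\,y_1,\,y_*,\,y_2,\,y_3)
\end{equation}
are the minors of the last two rows in the columns $34$, $24$, $14$, $13$, $12$. Only $y_j$ is non-zero at the point $w_j$. Put $\|y\|=\max_{0\leq j\leq3}|y_j|$, so that $|y_*|\leq\|y\|$. The quasi-compact open
\[
Y_i=\{\max\nolimits_{j\geq i}|y_j|=\|y\|\}
\]
is the tube of the union of the Bruhat cells of dimension $\geq i$. Thus $Y_0=\FL$, and we put $Y_4=\varnothing$. The generators of $T^-$ multiply \eqref{eq:plucker} by $(p^2,p,p,p,1)$ and $(p^3,p^3,p^2,p,p)$, and $u$ multiplies it by $(p^5,p^4,p^3,p^2,p)$. So $Y_i$ is stable under $K_n$ and $T^-$, and $Y_iu\Subset Y_i$. Put
\[
A_m=Y_iu^mK_n,\qquad B_m=\{x: xK_nu^m\subset Y_{i+1}\}.
\]

\begin{Lemma}\label{lem:loci}
The sets $A_m$ and $B_m$ are quasi-compact opens, stable under $K_n$ and $T^-$. They satisfy $A_mu\subset A_{m+1}\Subset A_m$ and $B_mu\subset B_{m-1}\Subset B_m$. If $m,m'\geq n$, then $A_m\smallsetminus B_{m'}$ lies in the ball $w\cG_n$.
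\end{Lemma}
\begin{proof}
The set $A_m$ is a finite union of $K_n$-translates of $Y_iu^m$, and $B_m$ is a finite intersection of $K_n$-translates of $Y_{i+1}u^{-m}$. With the preceding remarks and the product rule for double cosets, this gives the first two assertions.

On $Y_iu^m$, every coordinate to the left of $y_i$ in \eqref{eq:plucker} is at most $|p|^n\|y\|$. Outside $Y_{i+1}$ some $y_j$ with $j\leq i$ is maximal. So outside $Y_{i+1}u^{-m'}$, every coordinate to the right of $y_i$ is at most $|p|^n\|y\|$. Each inequality is preserved by $K_n$, which is diagonal modulo $p^n$. Together they define $w\cG_n$.
\end{proof}

\subsection{Analytic representations}\label{sub:reps}
Fix an integer $r\geq2$ such that $\kappa$ is analytic on discs of radius $p^{1-r}$. Put $s=r+2$ and assume $n>s$. By Lemma \ref{lem:indep} below, these choices are no restriction. We extend $\kappa$, and each of its specialisations, by declaring it trivial on $T^-$.

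Consider the functions $f\colon K_1\to R$ such that $f(gb)=\kappa(b)f(g)$ for $b\in B\cap K_1$, and such that $f|_{\bar N\cap K_1}$ is analytic on discs of radius $p^{-r}$. They form a module $\mathcal{A}^r\hot R$, where $\mathcal{A}^r$ is a Banach space independent of $\kappa$. The module of distributions is $D=D^r=(\mathcal{A}^r)^*\hot R$. The group $K_1$ acts by $(g\mu)(f)=\mu(f(g\,\cdot))$, and $t\in T^-$ acts by push-forward along $\bar n\mapsto t\bar nt^{-1}$.

For a character $\lambda$ of $T(\Z_p)T^-$, such as $\kappa+\delta$, let $I(\lambda)=I^r(\lambda)$ be the module of functions $\phi$ on $M\cap K_1$ such that $\phi(\bar bm)=\lambda(\bar b)\phi(m)$ for $\bar b\in\bar B\cap M\cap K_1$, and such that $\phi|_{N\cap M\cap K_1}$ is analytic on discs of radius $p^{-r}$. The group $M\cap K_1$ acts by right translation, and $(t\phi)(m)=\lambda(t)\phi(t^{-1}mt)$ for $m\in N\cap M\cap K_1$.

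Put $\cP=P_w\cap T(\Z_p)\cG_s$ and $\cM=M\cap T(\Z_p)\cG_s$.

\begin{Definition}
A \emph{$\cP$-module} is a $\Q_p$-Banach space $V$ with an isometric action of $\cP(\Q_p)$ which, on $\cP\cap\cG_s$, is the exponential of a Lie algebra action in which $p^{s-1}\Lie P_w(\Z_p)$ has norm $\leq1$. It is a \emph{$(\cP,T^-)$-module} if moreover $T^-$ acts by bounded operators, with $g\circ t=t\circ(t^{-1}gt)$ for $g\in\cP\cap t\cP t^{-1}$. In that case we put
\[
v(V)=\lim_{a\to\infty}-\tfrac1a\log_p\|u^a\|.
\]
We define $\cM$-modules in the same way, and regard them as $\cP$-modules by inflation.
\end{Definition}

The exponential makes the points of $\cP$ with values in a Banach algebra $C$ act on $C\hot V$. Note that $v(V\hot V')\geq v(V)+v(V')$. As $p^r\Lie G(\Z_p)$ has norm $\leq1$ on $D$, this is a $(\cP,T^-)$-module, and all of $\cG_s$ acts on it. Likewise $I^r(\lambda)$ and $I^{r+1}(\lambda)$ are $(\cM,T^-)$-modules.

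For a $\cP$-module $V$, let $C^\bullet(\fu,V)=V\otimes\wedge^\bullet\fu^*$ be the Chevalley--Eilenberg complex. Its differential is $\sum_\alpha X_\alpha\otimes(X_\alpha^*\wedge\cdot)$, where the $X_\alpha$ are the root vectors of $\fu$. We always regard it as a complex of $\cM$-modules.

\subsection{The highest weight morphism}\label{sub:es}
Let $e$ be the function on $K_1$ with $e(\bar nb)=\kappa(b)$. Let $\eta_\delta\in\wedge^i\fu^*$ be the product of the $X_\alpha^*$ with $\alpha<0$. It spans the line of highest weight $\delta$. Let $\ell\colon\wedge^i\fu^*\to\Q_p$ be the coefficient of $\eta_\delta$. Define
\begin{equation}\label{eq:es}
\es\colon D\otimes\wedge^i\fu^*\to I(\kappa+\delta),\qquad \es(\mu\otimes\eta)(m)=\ell(m\eta)\int_{K_1}e(mg)\,d\mu(g).
\end{equation}

\begin{Lemma}\label{lem:es}
Formula \eqref{eq:es} defines a morphism $\es\colon C^\bullet(\fu,D)\to I(\kappa+\delta)[-i]$ of complexes of $(\cM,T^-)$-modules, compatible with change of weight.
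\end{Lemma}
\begin{proof}
We have $\es(c)(m)=\epsilon(mc)$, where $\epsilon(\mu\otimes\eta)=\mu(e)\ell(\eta)$. This is analytic in $m$ on discs of radius $p^{-r}$, as $e$ is. The functional $\epsilon$ transforms by $\kappa+\delta$ under $\bar B\cap M\cap K_1$ and under $T^-$. Hence $\es$ lands in $I(\kappa+\delta)$ and is equivariant. It remains to see that $\epsilon(X_\alpha\mu\otimes X_\alpha^*\wedge\eta)=0$. If $\alpha>0$, then $\ell(X_\alpha^*\wedge\eta)=0$. If $\alpha<0$, then $(X_\alpha\mu)(e)=0$, since $e$ is left $\bar N$-invariant.
\end{proof}

Now let $\kappa=k$ be dominant integral. Restricting distributions to the space $V_k$ of algebraic functions gives a surjection $D\to V_k^\vee$; let $D'$ be its kernel. An element $t\in T^-$ acts on $V_k^\vee$ through the algebraic action, rescaled so as to fix the highest weight vector. Let $L\subset I(k+\delta)$ be the subspace of algebraic functions. It is the irreducible representation of $M$ of highest weight $k+\delta$.

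\begin{Lemma}\label{lem:kostant}
In weight $k$, the morphism $\es$ factors as
\[
C^\bullet(\fu,D)\to C^\bullet(\fu,V_k^\vee)\to L[-i]\to I(k+\delta)[-i],
\]
and the middle map is an isomorphism on $H^i$. Moreover, $v(W)\geq h_k-d$ if $W$ is one of
\[
D'\otimes\wedge^q\fu^*\ \ (\text{any }q),\qquad H^q(\fu,V_k^\vee)\ \ (q\neq i),\qquad I(k+\delta)/L.
\]
\end{Lemma}
\begin{proof}
The factorisation holds because $e\in V_k$. Kostant's theorem \cite[Theorem 5.14]{Kos} says that $H^q(w\fu w^{-1},V_k^\vee)$ is irreducible under $wMw^{-1}$, of highest weight $w_q\cdot k=w_q(k+\rho)-\rho$. Conjugating, we see that $H^q(\fu,V_k^\vee)$ is irreducible of highest weight $(w^{-1}w_q)\cdot k+\delta$.

For $q=i$ this weight is $k+\delta$. The tensor product of the highest weight vector of $V_k^\vee$ with $\eta_\delta$ is a cocycle on which $\epsilon$ is non-zero. So $H^i(\fu,V_k^\vee)\to L$ is an isomorphism. For $q\neq i$, there is a simple root $\alpha$ with $(w^{-1}w_q)\cdot k\leq s_\alpha\cdot k=k-(\langle k,\alpha^\vee\rangle+1)\alpha$. Since $\langle k,\alpha^\vee\rangle+1\geq h_k$, we get the bound for $H^q$.

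The representation $V_k^\vee$ agrees with the Verma module in all weights $k-\lambda$ with $\hgt(\lambda)<h_k$. Dually, $V_k$ contains every monomial on $\bar N$ of height $<h_k$. Taylor expansion at $1$ therefore shows that $\bar n\mapsto f(u^a\bar nu^{-a})$ is within $O(p^{-ah_k}\|f\|)$ of $V_k$. Thus $v(D')\geq h_k$. We also have $v(\wedge^q\fu^*)\geq-d$ for all $q$, by the definition of $\delta$.

Finally, let $\beta$ be the positive root of $M$. Then $L$ contains the polynomials on $N\cap M$ of degree at most $\langle k+\delta,\beta^\vee\rangle$, and this number is at least $k_1-k_2$. The same Taylor expansion gives $v(I(k+\delta)/L)\geq k_1-k_2+1-d$.
\end{proof}

\section{Overconvergent automorphic sheaves for $\GSp_4$}\label{sec:aut}
We list the geometric facts that we take from the literature (\S\ref{sub:facts}), attach sheaves to $\cP$-modules (\S\ref{sub:sheaves}), and set up their Hecke theory (\S\ref{sub:hecke}).

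\subsection{Siegel threefolds}\label{sub:facts}
Let $\nu\colon\cX_{\proket}\to\cX_{\ket}$ be the projection of sites.
\begin{enumerate}
\item[(F1)] \cite{PS}, \cite[\S4]{RC2}. The tower at $p$ is a pro-Kummer \'etale $K_n$-torsor $\cX_\infty\to\cX$, on which the Tate module $T_p$ has a universal trivialisation. The Hodge--Tate sequence
\[
0\to\Lie\otimes\hO(1)\to T_p\otimes\hO\to\om\otimes\hO\to0
\]
defines the period map $\cX_\infty\to\FL$. This map is defined over $\Q_p$, is $G(\Q_p)$-equivariant, and is invariant under Hecke correspondences away from $p$.

\item[(F2)] \cite[\S\S4.3, 4.6, 5.4, 6]{DLLZ}, \cite[\S3.1]{RC3}. The sheaf $\sO$ is acyclic on affinoids of $\cX_{\ket}$, and $\sO^+/p^m$ is almost acyclic on log affinoid perfectoids. The affinoids $Y=\mathrm{Spa}(A,A^+)$ with a toric chart $T_1,T_2,T_3$ form a basis. Extracting all roots of the $T_j$ gives a log affinoid perfectoid $\widehat{\Z}^3$-cover $\widetilde Y\to Y$. The invariants of $\hO(\widetilde Y)$ under the prime-to-$p$ part of this group are
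\begin{equation}\label{eq:toric}
\widehat{\bigoplus}_{a\in(\Z[1/p]\cap[0,1))^3}A\,T^a,
\end{equation}
and the generators $\gamma_j$ of $\Z_p^3$ act on $T^a$ by $p$-power roots of unity, not all equal to $1$ if $a\neq0$. Consequently $\nu_*\hO=\sO$, $H^1(Y,\hO)=\Hom(\Z_p^3,A)$ and $R^1\nu_*\hO=\Omega^1_{\log}(-1)$. Globally, $H^*_{\proket}(\cX,V_k^\vee\otimes\hO)=H^*_{\et}(X_{\Cp},V_k^\vee)\otimes\Cp$.

\item[(F3)] \cite[\S5.1]{RC2}, after \cite{Fal87}. The connecting map $\om\to\Lie\otimes\Omega^1_{\log}$ of the Hodge--Tate sequence is, up to sign, the Kodaira--Spencer map. Hence the class of the torsor of Lagrangian splittings of the sequence is an isomorphism $\mathrm{Sym}^2\om\to\Omega^1_{\log}$.

\item[(F4)] Refining the cone decomposition does not change the cohomology of a quasi-compact open with coefficients in $\sO$, nor, up to almost isomorphism, its Kummer \'etale cohomology with coefficients in $\sO^+/p$. The first statement is \cite[Chapter I, \S3]{KKMS}. For the second, the derived direct image of $\sO^+/p$ on $\cX_{\et}$ is $R\jmath_*\mathbf{F}_p\otimes\sO^+/p$, where $\jmath$ is the inclusion of the interior \cite[\S\S4.5--4.6]{DLLZ}. Tensoring with $\sO^+/p$ almost commutes with proper direct images of constructible complexes \cite[Theorem 3.13]{Sch}.
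\end{enumerate}

A $K_n$-stable subset of $\FL$ determines a subset of $\cX$, which we denote by the same letter. The complement of $Y_{i+1}$ in $\cX$ is closed and constructible, so it is the closure of its classical points. Hence it is the set $\overline{\cX_{\leq w_i}}$ of \cite{DRW}. The support $\mathcal{Z}_{n,w}$ is by definition $A_{n+1}\smallsetminus B_{n+1}$. By Lemma \ref{lem:loci} it lies in the open subset $\cX^\circ=w\cG_s$ of $\cX$.

\subsection{Sheaves attached to representations}\label{sub:sheaves}
For $x\in\cX_\infty$ above $\cX^\circ$, write the period of $x$ as $wz(x)$, with $z(x)\in\cG_s$ in the unipotent radical opposite to $P_w$. For $g\in K_n$, define $j(g,x)\in\cP$ by
\[
z(x)g=j(g,x)z(xg).
\]
For a $\cP$-module $V$, let $\sL(V)$ be the sheaf on $\cX^\circ_{\proket}$ obtained by descending $\hO\hot V$ along this cocycle. Its sections are the functions $f$ at infinite level with $f(x)=j(g,x)f(xg)$. The functor $\sL$ is exact, as exact sequences of $\Q_p$-Banach spaces split. For an $\cM$-module $W$, put
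\[
\om(W)=\nu_*\sL(W).
\]
Galois acts on these sheaves through its action on $\cX_\infty$.

The sheaf $\OD=\OD^r_\kappa$ is the descent of $\hO\hot D$ along the action of $K_n$; its sections satisfy $F(x)=gF(xg)$. Hence
\begin{equation}\label{eq:OD}
\OD|_{\cX^\circ}\cong\sL(D),\qquad F\mapsto z(x)F(x).
\end{equation}

Let $\tau$ be the universal trivialisation of $T_p\otimes\hO$, multiplied on the right by $z(x)^{-1}$. It carries the flag fixed by $P_w$ to the Hodge--Tate filtration, and $\tau(xg)=\tau(x)j(g,x)$. Thus $\sL(V)$ is the twist of $\hO\hot V$ by the torsor $\tau\cP$. Given a basis of $\Z_p(1)$, the frame $\tau$ induces a frame $\sigma$ of $\Lie\oplus\,\om$. A change of basis multiplies $\sigma$ by an element of $\mu_w(\Z_p^\times)\subset\cM$. So the torsor $\sigma\cM$ is defined over $\Q_p$.

\begin{Lemma}\label{lem:local}
Every rank-one point of $\cX^\circ_{\Q_p}$ has an affinoid neighbourhood $Y$, in the sense of Berkovich, such that $\sigma\cM$ has a section over a finite Galois Kummer \'etale cover $Y'\to Y$.
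\end{Lemma}
\begin{proof}
After choosing an algebraic frame near the point, $\sigma$ is a matrix of functions at infinite level. On the fibre of the tower above the point, functions of finite level are dense. So there is a frame $\sigma'$ at some principal level, defined above a neighbourhood of the point, with $|\sigma^{-1}\sigma'-1|<|p|^s$ on this fibre. The set of rank-one points where the inequality fails is compact. Its image therefore misses a smaller neighbourhood of the point.
\end{proof}

It follows that $\om(W)\cong\sO\hot W$ over $Y'$, so $\om$ is exact. On every affinoid of $Y$, the sheaf $\om(W)$ is acyclic for the analytic and the Kummer \'etale topology, and its sections are a direct summand of those on the preimage in $Y'$. In particular, the two topologies give the same cohomology.

Twisting $\sO\hot W$ by $\sigma\cM$ also gives a model $\om(W)_{\Q_p}$ over $\Q_p$. Suppose that $\mu_w(\Z_p^\times)$ acts on $W$ by a character $\psi$. Because of the Tate twist in the Hodge--Tate sequence,
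\begin{equation}\label{eq:twist}
\om(W)=\om(W)_{\Q_p}\hot\Cp(\psi).
\end{equation}

The sheaves of \cite[\S3.3]{DRW} are defined by the same transformation law, with the cocycle $wjw^{-1}$. The substitution $m\mapsto w_3^{-1}w\,{}^{t}m\,w^{-1}w_3$ identifies their coefficient module of weight $w_3^{-1}w\lambda$ with $I(\lambda)$. The similitude character gives a trivial line bundle. So \eqref{eq:weights} and \eqref{eq:twist} yield
\begin{equation}\label{eq:target}
\om(I(\kappa+\delta))=\om_{n,r}^{w_3^{-1}w\kappa+k_w}(\psi_i).
\end{equation}

\subsection{Hecke operators}\label{sub:hecke}
Let $A,B$ be quasi-compact opens, and let $\sF$ be a sheaf on an open $O\supset A\smallsetminus B$. We write $R\Gamma(A,B;\sF)$ for the cohomology with supports in $A\smallsetminus B$. It is the fibre of $R\Gamma(A\cap O,\sF)\to R\Gamma(A\cap B\cap O,\sF)$, and by excision it does not depend on $O$. Thus $H^q_{\leq i}=H^q(Y_0,Y_{i+1};\OD)$, and there is a long exact sequence
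\begin{equation}\label{eq:les}
\cdots\to H^q_{\leq i-1}\to H^q_{\leq i}\to H^q(Y_i,Y_{i+1};\OD)\to H^{q+1}_{\leq i-1}\to\cdots.
\end{equation}
We abbreviate $R\Gamma(A_{n+1},B_{n+1};\sF)$ to $R\Gamma_w(\sF)$, with cohomology $H^*_w(\sF)$.

Let $t\in T^-$ and let $K,K'$ be two levels. The threefold of level $K'\cap tKt^{-1}$ maps to level $K'$ by $p_1(x)=x$ and to level $K$ by $p_2(x)=xt$. For each of our sheaves, the rule $f\mapsto tf(xt)$ defines a map $p_2^*\sF\to p_1^*\sF$ wherever both sides are defined. These maps respect \eqref{eq:OD}, because $z(xt)=t^{-1}z(x)t$.

Suppose $A't\subset A$ and $B't\subset B$. Pull back by $p_2$, restrict to the pair $(p_1^{-1}A',p_2^{-1}B)$, apply the above map, restrict to $(p_1^{-1}A',p_1^{-1}B')$, and take the trace along $p_1$. This defines
\[
[K'tK]\colon R\Gamma(A,B;\sF)\to R\Gamma(A',B';\sF).
\]
We put $U_p=[K_nuK_n]$. Operators away from $p$ are defined by pullback and trace alone. On \eqref{eq:target}, these are the operators normalised to be compatible with the Kodaira--Spencer isomorphism, as prescribed in \cite[Remark 3.5.6]{DRW}.

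Defining $p_2$ may require a refinement of the cone decomposition. This is harmless by (F4). Indeed, at a deep principal level $\om(W)$ is locally $\sO\hot W$, and the unit ball of $\OD$ or $\sL(V)$ is, modulo $p$, a direct sum of copies of $\sO^+/p$.

\begin{Lemma}\label{lem:indep}
Let $(A,B)$ be stable under $K_n$ and $T^-$, with $Y_iu^a\subset A\subset Y_i$ and $Bu^a\subset Y_{i+1}\subset B$ for some $a$. Then $H^*(A,B;\sF)[U_p^{-1}]$ is canonically independent of $(A,B)$, of the level $n$ and of the radius $r$. A slope-$\leq h$ decomposition exists for one choice if and only if it exists for all, and the slope-$\leq h$ parts agree. The same holds for $H^*_{\leq i}$ as $n$ and $r$ vary, compatibly with \eqref{eq:les}.
\end{Lemma}
\begin{proof}
Take two choices, of levels $K$ and $K'$. For large $a$, the operator $u^a$ maps the coefficient module of either radius to that of the other, and the conditions on supports hold in both directions. So $[K'u^aK]$ and $[Ku^aK']$ are defined. By the Iwahori factorisation they commute with the Hecke operators, and both composites are $U_p^{2a}$. Their kernels and cokernels are therefore killed by $U_p^{2a}$, and every polynomial of slope $\leq h$ is bijective on them. The canonical identification is $U_p^{-a}[K'u^aK]$.
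\end{proof}

The lemma covers the pair $(w_3\cG_r,\varnothing)$ which defines $E^0_3$. It also covers the variants of $D$ and $I(\lambda)$ in \cite{DRW} (rational radii, radii $r^+$, weak duals), because a power of $u$ maps any variant to any other.

\begin{Lemma}\label{lem:compact}
Let $W^\bullet$ be $C^\bullet(\fu,D)$, or $I(\kappa+\delta)$, or the cone of $\es$. Then $R\Gamma_w(\om(W^\bullet)_{\Q_p})$ is represented by a bounded complex of projective Banach $R$-modules on which $U_p$ acts compactly. This description is compatible with change of weight and with extension of scalars to $\Cp$.
\end{Lemma}
\begin{proof}
Use the alternating \v{C}ech complexes of finite affinoid coverings subordinate to Lemma \ref{lem:local}. They are bounded complexes of projective Banach modules and commute with base change. A continuous quasi-isomorphism between two such complexes is a homotopy equivalence. So the Hecke operators are represented by continuous chain maps.

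Let $W'^\bullet$ be obtained by replacing $D^r$ with $D^{r-1}$ and $I^r$ with $I^{r+1}$. The natural map $W^\bullet\to W'^\bullet$ is compact, and $u$ factors through it. By Lemma \ref{lem:loci}, $U_p$ then factors through
\[
R\Gamma(A_{n+1},B_{n+1};\om(W^\bullet))\to R\Gamma(A_{n+2},B_n;\om(W'^\bullet)).
\]
Compute the source with $O=w\cG_s$ and the target with $O=w\cG_n$. Each open set used for the target is then relatively compact in the corresponding one for the source, and we may choose the coverings so that this also holds member by member. On \v{C}ech terms, the map is a direct summand of the completed tensor product of a compact restriction map with $W^\bullet\to W'^\bullet$. So it is compact.
\end{proof}

By Riesz theory \cite[Part I]{Buz}, \cite[\S2.3]{Han}, for each $h$ every classical point of $\cU$ has an affinoid neighbourhood over which these finitely many complexes have slope-$\leq h$ decompositions. The slope-$\leq h$ parts are perfect complexes and commute with base change. We call such a neighbourhood \emph{slope-$h$-adapted}.

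\section{Overconvergent cohomology groups for $\GSp_4$}\label{sec:oc}
In \S\ref{sub:higgs} we express the pro-Kummer \'etale cohomology of $\sL(V)$ through automorphic sheaves. In \S\ref{sub:slopes} we read the same comparison backwards to bound slopes.

\subsection{The Higgs complex}\label{sub:higgs}
Let $\Lambda=p^{s-1}\fu(\Z_p)$, with basis $\xi_1,\xi_2,\xi_3$ and dual coordinates $\theta_1,\theta_2,\theta_3$. The kernel of $\cP\to\cM$ is $\exp(p\Lambda\otimes\sO^+)$. Consider the divided power Banach algebra
\[
S_\Lambda=\Big\{\sum\nolimits_{a\in\Z_{\geq0}^3}c_a\,\theta^a/a!\ :\ c_a\in\Q_p,\ c_a\to0\Big\}.
\]
The derivations $\partial/\partial\theta_j$ have norm $1$ on it. So the affine action of $P_w$ on $P_w/M=\fu$ makes $S_\Lambda$ a $\cP$-module. Integration in each variable also has norm $1$. Hence the de Rham complex $\Omega^\bullet_\Lambda=S_\Lambda\otimes\wedge^\bullet\fu^*$ is a resolution of $\Q_p$ by $\cP$-modules.

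\begin{Lemma}\label{lem:acyclic}
For every $\cM$-module $W$, the map $\om(W)\to R\nu_*\sL(S_\Lambda\hot W)$ is an isomorphism.
\end{Lemma}
\begin{proof}
The assertion is local on $\cX^\circ_{\ket}$. By Lemma \ref{lem:local} we may work on an affinoid $Y$ as in (F2) over which $\sigma\cM$ has a section. The lifts of this section to $\tau\cP$ form a torsor $\cB$ under $p\Lambda\otimes\hO^+$. Our sheaf is the twist of $\hO\hot S_\Lambda\hot W$ by $\cB$, with the group acting on $S_\Lambda$ by translations.

The torsor $\cB$ sits inside the $\fu\otimes\hO$-torsor of all Lagrangian splittings of the Hodge--Tate sequence. By (F2), the latter has a section $b$ over $\widetilde Y$ for which $\gamma\mapsto\gamma b-b$ is a homomorphism to $\fu\otimes A$. By (F3), the elements $c_j=\gamma_jb-b$ form a basis of $\fu\otimes A$.

We can arrange that $b$ lies in $\cB$. Indeed, the position of $b$ relative to $\cB$ is a section over $\widetilde Y$ of $(\hO/p\hO^+)^3=\nu^{-1}(\sO/p\sO^+)^3$. It is therefore defined on a finite layer of $\widetilde Y\to Y$, and locally on that layer it lifts to $\sO^3$. Replace $Y$ by such a localisation of the layer, and subtract the lift from $b$. The homomorphism is merely restricted to an open subgroup. Now $c_j\in p\Lambda\otimes A^+$, and the $c_j$ still form a basis of $\fu\otimes A$.

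Let $\partial_j$ be the derivative in the direction $c_j$; it has norm $\leq|p|$. Trivialise the sheaf over $\widetilde Y$ by $b$. By (F2), its cohomology on $Y$ is the Koszul cohomology of the operators $\gamma_j-1$ on the completed tensor product of \eqref{eq:toric} with $S_\Lambda\hot W$. On the summand indexed by $a$, the element $\gamma_j$ acts by $\zeta_j\exp(-\partial_j)$, where $\zeta_j$ is a $p$-power root of unity.

If $a\neq0$, choose $j$ with $\zeta_j\neq1$. Then $\|\exp(-\partial_j)-1\|\leq|p|<|p|^{1/(p-1)}\leq|\zeta_j-1|$. So $\gamma_j-1$ is invertible, with inverse bounded independently of $a$, and these summands contribute nothing.

If $a=0$, then $\gamma_j-1$ is $\partial_j$ times an invertible power series in $\partial_j$. So the Koszul complex is isomorphic to that of $\partial_1,\partial_2,\partial_3$. As the $c_j$ form a basis, this is $A\hot\Omega^\bullet_\Lambda\hot W$. It is a resolution of $A\hot W=\om(W)(Y)$.
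\end{proof}

\begin{Proposition}\label{prop:higgs}
Let $V$ be a $(\cP,T^-)$-module on which $\Lambda$ acts with norm $<1$, for example $D$ or an $(\cM,T^-)$-module. There is a Hecke- and Galois-equivariant isomorphism, natural in $V$,
\[
\om(C^\bullet(\fu,V))\cong R\nu_*\sL(V).
\]
\end{Proposition}
\begin{proof}
By hypothesis, $\mathbf{e}=\exp(\sum_j\theta_j\xi_j)=\sum_a\xi^a\theta^a/a!$ converges in $S_\Lambda\hot\mathrm{End}(V)$. For $c\in C^q(\fu,V)$, the $V$-valued differential form $\mathbf{e}c$ is invariant under the kernel of $\cP\to\cM$. The map $c\mapsto\mathbf{e}c$ is $\cM$-equivariant, and it intertwines the Chevalley--Eilenberg and de Rham differentials. We obtain morphisms of complexes of $\cP$-modules
\begin{equation}\label{eq:roof}
C^\bullet(\fu,V)\xrightarrow{\ \mathbf{e}\ }\Omega^\bullet_\Lambda\hot V\longleftarrow V,
\end{equation}
and the second is a quasi-isomorphism. Since $\mathbf{e}$ is invertible, the first extends in each degree to an isomorphism $S_\Lambda\hot C^q(\fu,V)\cong\Omega^q_\Lambda\hot V$. Lemma \ref{lem:acyclic}, applied term by term, now gives
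\[
\om(C^\bullet(\fu,V))\xrightarrow{\ \sim\ }R\nu_*\sL(\Omega^\bullet_\Lambda\hot V)\xleftarrow{\ \sim\ }R\nu_*\sL(V).
\]
By (F1), this commutes with Galois and with the correspondences away from $p$.

Let $t\in T^-$. On the corresponding space $p_1^{-1}\cX^\circ\cap p_2^{-1}\cX^\circ$, the cocycle $j$ takes values in $\cP'=\cP\cap t\cP t^{-1}$. Let $V^t$ be $V$ with $g\in\cP'$ acting as $t^{-1}gt$. The pullback by $p_1$ of our isomorphism comes from \eqref{eq:roof} for $(V,\Lambda)$, and the pullback by $p_2$ comes from \eqref{eq:roof} for $(V^t,t\Lambda t^{-1})$. The group $\cP'$ acts on $\Omega^\bullet_{\Lambda'}$, where $\Lambda'=\Lambda\cap t\Lambda t^{-1}$, and this complex is again a resolution of $\Q_p$. Restricting forms, we may therefore use $\Lambda'$ in both cases. For a fixed lattice, \eqref{eq:roof} is functorial in the module. Applied to $t\colon V^t\to V$, this shows that the two maps $p_2^*\to p_1^*$ agree in the derived category. The other steps in the definition of $[K'tK]$ are natural in the sheaf.
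\end{proof}

\subsection{Slope bounds}\label{sub:slopes}
We say that a complex \emph{has slopes $\geq c$} if $U_p-a$ is bijective on its cohomology for all $a\in\Cp$ with $v_p(a)<c$. If two terms of a Hecke-equivariant distinguished triangle have this property, so does the third.

Bounds with the shift $d$ below were conjectured by Boxer--Pilloni and proved by them for interior cohomology \cite[\S1.3]{BP}; see also \cite{BP2}. Here the bound follows from Proposition \ref{prop:higgs}.

\begin{Proposition}\label{prop:slopes}
\begin{enumerate}
\item[(i)] For a $(\cP,T^-)$-module $V$, the complex $R\Gamma_w(\sL(V))$ has slopes $\geq v(V)$.
\item[(ii)] For an $(\cM,T^-)$-module $W$, the complex $R\Gamma_w(\om(W))$ has slopes $\geq v(W)+d$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) Let $\sL^+\subset\sL(V)$ be the unit ball and put $C^+=R\varprojlim_mR\Gamma_w(\sL^+/p^m)$, an almost complex. It is derived $p$-complete. By (F2) and the quasi-compactness of the open sets involved, $C^+[1/p]=R\Gamma_w(\sL(V))$. If $v_p(a)<v(V)$, then $\|(u/a)^b\|\leq|p|$ for large $b$. Hence $(U_p/a)^b$ is $p$ times an endomorphism of $C^+$. So $1-(U_p/a)^b$ is invertible, and so is $U_p-a$.

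(ii) The complex $C^\bullet(\fu,W)$ has zero differential. By Proposition \ref{prop:higgs}, $R\Gamma_w(\om(W\otimes\wedge^q\fu^*))[-q]$ is a Hecke-stable direct summand of $R\Gamma_w(\sL(W))$. So for all $W$ and $q$,
\begin{equation}\label{eq:weak}
R\Gamma_w(\om(W\otimes\wedge^q\fu^*))\text{ has slopes }\geq v(W).
\end{equation}

Over $\Q_p$, consider the map $I(-\delta)\otimes\wedge^i\fu^*\to I(0)$ which sends $\phi\otimes\eta$ to the function $m\mapsto\phi(m)\ell(m\eta)$. It is equivariant, and taking $\eta=\eta_\delta$ shows that it is surjective. We get exact sequences of $(\cM,T^-)$-modules
\[
0\to J'\to I(-\delta)\otimes\wedge^i\fu^*\to I(0)\to0,\qquad0\to\Q_p\to I(0)\to J''\to0.
\]
On the functions in $I(\lambda)$ which vanish at $1$ we have $v\geq v_p(\lambda(u))+1$, and on $\ker\ell$ we have $v\geq1-d$. The functional $\phi\otimes\eta\mapsto\phi(1)\ell(\eta)$ kills $J'$. It follows that $v(J')\geq1$ and $v(J'')\geq1$.

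Suppose we know, for all $W$, that $R\Gamma_w(\om(W))$ has slopes $\geq v(W)+c$. This is true for $c=0$ by \eqref{eq:weak}. Tensor the two sequences with $W$. The terms $W\hot J'$ and $W\hot J''$ give slopes $\geq v(W)+c+1$. Since $v(I(-\delta))=d$, the term $W\hot I(-\delta)\otimes\wedge^i\fu^*$ gives slopes $\geq v(W)+d$ by \eqref{eq:weak}. So we may replace $c$ by $\min(c+1,d)$. After $d$ steps we reach $c=d$.
\end{proof}

\section{The overconvergent Eichler--Shimura morphisms}\label{sec:es}
We construct the morphisms in \S\ref{sub:family}, analyse them at a classical weight in \S\ref{sub:classical}, and pass to a neighbourhood of that weight in \S\ref{sub:dec}.

\subsection{The morphisms in families}\label{sub:family}
Combining \eqref{eq:OD}, Proposition \ref{prop:higgs}, Lemma \ref{lem:es} and \eqref{eq:target}, we obtain a Hecke- and Galois-equivariant morphism on $\cX^\circ$,
\begin{equation}\label{eq:sheafES}
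R\nu_*\OD\cong\om(C^\bullet(\fu,D))\xrightarrow{\ \om(\es)\ }\om_{n,r}^{w_3^{-1}w\kappa+k_w}(\psi_i)[-i].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\cU$ is slope-$h$-adapted. Then $H^*_w(\OD)=H^*_w(\om(C^\bullet(\fu,D)))$ and $E^*_i$ have slope-$\leq h$ decompositions by Lemma \ref{lem:compact}. By Lemma \ref{lem:indep}, so does $H^*(Y_i,Y_{i+1};\OD)$. By \eqref{eq:les} and induction on $i$, so does $H^*_{\leq i}$. Define $\ES_i$ as the composite
\[
(H^3_{\leq i})^{\leq h}\to H^3(Y_i,Y_{i+1};\OD)^{\leq h}\cong H^3_w(\OD)^{\leq h}\xrightarrow{\eqref{eq:sheafES}}(E_i^{3-i})^{\leq h}(\psi_i).
\]
The horizontal maps of the diagram are those of \eqref{eq:les}. All these maps are Hecke- and Galois-equivariant, and compatible with changing $h$ and $\cU$. By the five lemma, the groups $(H^*_{\leq i})^{\leq h}$ commute with restriction to affinoid opens of $\cU$. So the maps glue to the finite-slope parts.
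\end{proof}

\begin{Remark}\label{rem:gap}
Let $\Phi\colon D\to I(\kappa)$ be given by $\Phi(\mu)(m)=\int e(mg)\,d\mu(g)$. Then $\es$ is $\Phi\otimes1$ followed by multiplication $I(\kappa)\otimes\wedge^i\fu^*\to I(\kappa+\delta)$. Under \eqref{eq:OD}, the formula for $\ES^{w,r}_\kappa$ in \cite[\S5.2]{DRW} is $1\otimes\Phi$.

If $i=3$, all roots of $\fu$ are negative and $\Phi$ is $\cP$-equivariant. By naturality, \eqref{eq:sheafES} then factors through the morphism of sheaves $\sL(\Phi)$ of \cite{DRW21,DRW}.

If $i\neq3$, then $\fu$ has a positive root $\alpha$. Let $n_{\pm\alpha}$ be the root subgroups. For $b\in p^n\Z_p$, the element $n_\alpha(b)\in K_n$ fixes the point $w$ and acts trivially on $I(\kappa)$. Descent of $1\otimes\Phi$ would thus force $e(n_\alpha(b)g)=e(g)$ for all $g\in K_1$. But
\[
e(n_\alpha(b)n_{-\alpha}(c))=\kappa(\alpha^\vee(1+bc)),\qquad e(n_{-\alpha}(c))=1.
\]
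So the descent asserted in \cite[Proposition 5.2.2]{DRW} fails for $w\neq w_3$ and general $\kappa$. Our construction needs only the $\cM$-equivariance of $\Phi$.
\end{Remark}

\subsection{The morphisms at classical weights}\label{sub:classical}

\begin{Proposition}\label{prop:classical}
Let $\kappa=k$ be dominant integral and let $h<h_k$.
\begin{enumerate}
\item[(i)] The morphism \eqref{eq:sheafES} induces isomorphisms $H^q_w(\OD)^{\leq h}\cong(E_i^{q-i})^{\leq h}(\psi_i(k))$ for all $q$.
\item[(ii)] We have $H^q_{\proket}(\cX,\OD)^{\leq h}\cong H^q_{\et}(X_{\Cp},V_k^\vee)^{\leq h}\otimes\Cp$.
\item[(iii)] We have $(E^q_i)^{\leq h}\cong H^q(\cX,\om^{w_3^{-1}w_ik+k_{w_i}})^{\leq h}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For each module $W$ listed in Lemma \ref{lem:kostant}, Proposition \ref{prop:slopes}(ii) shows that $R\Gamma_w(\om(W))$ has slopes $\geq h_k$. By the same lemma, the cone of $\es$ is a successive extension of shifts of these modules. This proves (i).

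By Proposition \ref{prop:slopes}(i) and Lemma \ref{lem:indep}, the sheaf attached to $D'$ has slopes $\geq h_k$ on each of the four strata, hence on $\cX$. With (F2) this proves (ii).

The bundle in (iii) is the automorphic bundle attached to the $i$-th cohomology of the Siegel nilradical with coefficients in $V_k^\vee$. Near $w_j$ it is therefore $\om(H^i(\fu_j,V_k^\vee))$, where $\fu_j$ is the nilradical at $w_j$. For $j\neq i$, the first sentence of the proof, applied at $w_j$, shows that the $j$-th stratum contributes only slopes $\geq h_k$. Near $w_i$ the bundle is $\om(L)$, and $I(k+\delta)/L$ also contributes only slopes $\geq h_k$. This proves (iii).
\end{proof}

\subsection{The decomposition on the eigenvariety}\label{sub:dec}

\begin{Lemma}\label{lem:tate}
Let $\psi\colon\Z_p^\times\to R^\times$ be a continuous character which specialises at $k$ to $z\mapsto z^m$, with $m\neq0$. If $\cU$ is a sufficiently small polydisc around $k$, then $H^q(\Gal_{\Q_p},N_0\hot\Cp(\psi))=0$ for $q=0,1$ and every finite $R$-module $N_0$.
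\end{Lemma}
\begin{proof}
Let $F$ be the completion of $\Q_p(\mu_{p^\infty})$, and let $\gamma\in\Z_p^\times$ be a topological generator of its Galois group. By Tate \cite[\S3]{Tate}, the kernel of $\chi_{\mathrm{cyc}}$ has $H^0=F$ and $H^1=0$ on $\Cp$, and $\chi_{\mathrm{cyc}}(\gamma)^m\gamma-1$ is bijective on $F$. The functor $N_0\hot-$ is exact on $\Q_p$-Banach spaces. So it suffices to show that $\psi(\gamma)\gamma-1$ is invertible on $N_0\otimes_R(R\hot F)$. It is already invertible on $R\hot F$ once $\psi(\gamma)$ is close enough to $\chi_{\mathrm{cyc}}(\gamma)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We start with a slope-$h$-adapted polydisc $\cU$.

\medskip\noindent\textbf{Step 1: The strata.}
The slope-$\leq h$ part of $R\Gamma_w(\om(\mathrm{Cone}(\es))_{\Q_p})$ is a perfect complex over $R$. Its fibre at $k$ is acyclic by Proposition \ref{prop:classical}(i). By Nakayama's lemma it is acyclic after shrinking $\cU$. So for all $i$ and $q$, the morphism \eqref{eq:sheafES} gives an isomorphism
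\[
G^q_i:=H^q(Y_i,Y_{i+1};\OD)^{\leq h}\cong(E_i^{q-i})^{\leq h}(\psi_i)=N^q_i\hot\Cp(\psi_i).
\]
Here $N_i^q$ is a finite $R$-module with trivial Galois action, by \eqref{eq:twist} and Lemma \ref{lem:compact}.

\medskip\noindent\textbf{Step 2: Exactness.}
The four integers $\psi_i(k)$ are distinct. Shrink $\cU$ so that Lemma \ref{lem:tate} applies to $\psi_j-\psi_i$ for all $j\neq i$. Write $F^q_i=(H^q_{\leq i})^{\leq h}$. We show by induction on $i$ that the connecting maps $G^q_i\to F^{q+1}_{i-1}$ of \eqref{eq:les} vanish. By the induction hypothesis, $F^{q+1}_{i-1}$ is a successive extension of the $G^{q+1}_j$ with $j<i$. So $F^{q+1}_{i-1}(-\psi_i)$ has no non-zero Galois invariants, whereas $G^q_i(-\psi_i)$ is generated by its invariants. Hence the connecting map is zero. This proves (i).

\medskip\noindent\textbf{Step 3: Continuity.}
We check that Galois acts continuously on the finite module $F^3_3$, and hence on its submodules $F^3_i$. Compute $H=H^3_{\proket}(\cX,\OD)$ with a hypercovering by log affinoid perfectoids pulled back from $\Q_p$. Then $H$ is a quotient of a Banach module $Z$ of cocycles, on which Galois acts continuously. The operator $U_p$ is a composite of maps induced by continuous chain maps and of inverses of such maps. We have $H^{>h}=Q(U_p)H$ for a polynomial $Q$. Forming fibre products, we see that the kernel of $Z\to F^3_3$ is the continuous image of a Banach module $Z'$. Lifting generators of $F^3_3$ gives a surjection $Z'\oplus(R\hot\Cp)^m\to Z$, which is open. So $Z\to F^3_3$ is continuous, and the claim follows.

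\medskip\noindent\textbf{Step 4: Splitting.}
By Lemma \ref{lem:tate}, the module $F^3_{i-1}(-\psi_i)$ has vanishing $H^0$ and $H^1$. So each element of $N^3_i$ has a unique invariant lift to $F^3_i(-\psi_i)$. By uniqueness, the lift is $R$-linear and commutes with the Hecke operators. Extending scalars to $R\hot\Cp$ gives the splitting in (ii), and any Galois-equivariant splitting must be this one.

\medskip\noindent\textbf{Step 5: Specialisation.}
Let $k'\in\cU$ be dominant integral. The integers $\psi_i(k')$ are distinct. So the $i$-th summand in Theorem \ref{thm:FC} is the $\Cp$-span of the vectors on which Galois acts by $\chi_{\mathrm{cyc}}^{\psi_i(k')}$. The specialisation map is Galois-equivariant, so it sends our $i$-th summand into that one. If $h<h_{k'}$, Steps 1--4 apply over the point $k'$. The result is compatible with specialisation, because $\ES_i$ is natural and the splitting is unique. By Proposition \ref{prop:classical}(ii) and (iii), it is a decomposition of $H^3_{\et}(X_{\Cp},V_{k'}^\vee)^{\leq h}\otimes\Cp$ into classical coherent cohomology groups. By the above characterisation, its summands are those of Theorem \ref{thm:FC}. This proves (iii).
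\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $\cU$ as in Theorem \ref{thm:B}. Let $\mathbb{T}$ be the finite $R\hot\Cp$-algebra generated by the spherical Hecke operators and the $[K_ntK_n]$, $t\in T^-$, acting on $H^3_{\proket}(\cX,\OD)^{\leq h}$. By the construction of $\mathcal{E}$, the slope-$\leq h$ locus of $\wt^{-1}(\cU)$ is open and closed, and it is the reduced union of the two-dimensional components of $\mathrm{Spa}\,\mathbb{T}$.

The local ring of weight space at $k$ is henselian. So after shrinking $\cU$ there is an idempotent $e_\cV\in\mathbb{T}$ such that $x$ is the only point of $e_\cV\mathbb{T}$ above $k$. It cuts out an open and closed affinoid $\cV\subset\wt^{-1}(\cU)$. Every irreducible component of $\cV$ surjects onto $\cU$, hence contains $x$. Thus $\cV$ is the connected component of $x$. Now apply $e_\cV$ to the Hecke-equivariant exact sequences and to the decomposition of Theorem \ref{thm:B}.
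\end{proof}

\begin{Remark}
The proof in \cite[\S5.5]{DRW} also uses, as an input from the literature, that the eigensystem of $x$ occurs in $H^*_{\et}(X_{\Cp},V_k^\vee)$ only in degree $3$. We did not need this. When it holds, Step 2 over the point $k$ shows that the eigensystem occurs in the weight-$k$ group $E^q_i$ only for $q=3-i$. Nakayama's lemma for perfect complexes then shows that, for small $\cU$, each summand in Theorem \ref{thm:C} is free and its fibre at $k$ maps isomorphically onto the corresponding classical summand.
\end{Remark}

\begin{thebibliography}{DRW21}
\bibitem[AGT]{AGT} A. Abbes, M. Gros and T. Tsuji, \emph{The $p$-adic Simpson correspondence}, Ann. of Math. Studies 193, Princeton, 2016.
\bibitem[AIS]{AIS} F. Andreatta, A. Iovita and G. Stevens, \emph{Overconvergent Eichler--Shimura isomorphisms}, J. Inst. Math. Jussieu 14 (2015).
\bibitem[AS]{AS} A. Ash and G. Stevens, \emph{$p$-adic deformations of arithmetic cohomology}, preprint, 2008.
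\bibitem[BCGP]{BCGP} G. Boxer, F. Calegari, T. Gee and V. Pilloni, \emph{Modularity theorems for abelian surfaces}, arXiv:2502.20645.
\bibitem[BP1]{BP} G. Boxer and V. Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.
\bibitem[BP2]{BP2} G. Boxer and V. Pilloni, \emph{Higher Hida theory for Siegel modular forms}, preprint.
\bibitem[Buz]{Buz} K. Buzzard, \emph{Eigenvarieties}, in $L$-functions and Galois representations, LMS Lecture Note Ser. 320, 2007.
\bibitem[CHJ]{CHJ} P. Chojecki, D. Hansen and C. Johansson, \emph{Overconvergent modular forms and perfectoid Shimura curves}, Doc. Math. 22 (2017).
\bibitem[DLLZ]{DLLZ} H. Diao, K.-W. Lan, R. Liu and X. Zhu, \emph{Logarithmic adic spaces: some foundational results}, arXiv:1912.09836.
\bibitem[DRW21]{DRW21} H. Diao, G. Rosso and J.-F. Wu, \emph{Perfectoid overconvergent Siegel modular forms and the overconvergent Eichler--Shimura morphism}, arXiv:2106.00094.
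\bibitem[DRW25]{DRW} H. Diao, G. Rosso and J.-F. Wu, \emph{Overconvergent Eichler--Shimura morphisms for $\mathrm{GSp}_4$}, arXiv:2506.02643.
\bibitem[Fal87]{Fal87} G. Faltings, \emph{Hodge--Tate structures and modular forms}, Math. Ann. 278 (1987).
\bibitem[Fal05]{Fal05} G. Faltings, \emph{A $p$-adic Simpson correspondence}, Adv. Math. 198 (2005).
\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[Han]{Han} D. Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. Reine Angew. Math. 730 (2017).
\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[Kos]{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
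\bibitem[MW]{MW} Y. Min and Y. Wang, \emph{Integral $p$-adic non-abelian Hodge theory for small representations}, arXiv:2304.07078.
\bibitem[Pan]{Pan} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi 10 (2022).
\bibitem[PS]{PS} V. Pilloni and B. Stroh, \emph{Cohomologie coh\'erente et repr\'esentations galoisiennes}, Ann. Math. Qu\'ebec 40 (2016).
\bibitem[RC1]{RC1} J. E. Rodr\'iguez Camargo, \emph{$p$-adic Eichler--Shimura maps for the modular curve}, arXiv:2102.13099.
\bibitem[RC2]{RC2} J. E. Rodr\'iguez Camargo, \emph{Locally analytic completed cohomology}, arXiv:2209.01057.
\bibitem[RC3]{RC3} J. E. Rodr\'iguez Camargo, \emph{Geometric Sen theory over rigid analytic spaces}, arXiv:2205.02016.
\bibitem[Sch]{Sch} P. Scholze, \emph{Perfectoid spaces: a survey}, in Current developments in mathematics 2012, International Press, 2013.
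\bibitem[Tate]{Tate} J. Tate, \emph{$p$-divisible groups}, in Proceedings of a conference on local fields, Springer, 1967.
\bibitem[Zhao]{Zhao} R. Zhao, \emph{Perfectoid unitary Shimura varieties and $p$-adic Eichler--Shimura map I}, arXiv:2602.22189.
\end{thebibliography}

\end{document}
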